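\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate,array}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mmN}{\mathcal{N}}
\newcommand{\mmY}{\mathcal{Y}}
\newcommand{\tf}{\widetilde{f}_{\kappa}}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title[A short proof of the Jacobian criterion]{A short proof of the Jacobian criterion for injectivity of mass-action networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feliu and Wiuf proved that a mass-action network is injective on its positive stoichiometric classes, for all rate constants, exactly when the Jacobian determinant of its extended rate function has no positive zero. They also computed the coefficients of this determinant and reduced the criterion to a comparison of their signs. We give a short, self-contained proof of these results for arbitrary networks. The concentrations in the conservation laws are treated as monomials, on the same footing as the reaction rates. The criterion then follows from one use of the fact that $e^t-1$ has the sign of $t$, and the coefficients from one use of the Cauchy--Binet formula.
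\end{abstract}

\maketitle

\section{Introduction}

A reaction network can act as a switch when several steady states are compatible with the same conserved quantities. Rate constants are seldom known, so one looks for conditions on the reactions alone that exclude this behavior. A widely used condition is \emph{injectivity}: whatever the rate constants, the species formation rate function takes different values at different positive points of a stoichiometric class.

The purpose of this paper is to simplify the proof of the characterization of injective mass-action networks due to Feliu and Wiuf \cite{FW}. Their theorem concerns the \emph{extended rate function}, in which conservation laws take the place of the redundant components of the species formation rate function. It states that a network is injective precisely when the Jacobian of this function is non-singular for all positive concentrations and rate constants (Theorem~\ref{main}). The coefficients of the Jacobian determinant are explicit products of two minors (Proposition~\ref{expansion}), and injectivity means that these products are not all zero and that no two have opposite signs (Theorem~\ref{signs}). We prove all three statements, with no assumption on the network.

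The proof rests on one observation. The extended rate function is a linear combination, with constant vector coefficients, of the concentrations and the reaction rates. All of these are monomials, and together they take arbitrary positive values. It therefore does not matter that the conservation laws carry no rate constants, because the concentrations serve as their free parameters. Conservation laws and reactions can then be handled in a single sum.

The criterion originates with Craciun and Feinberg \cite{CF1}, who proved it for fully open networks. The device of absorbing a positive factor such as $(e^t-1)/t$ into a rate constant is taken from their work. Craciun, Garc\'ia-Puente and Sottile \cite{CGS} and M\"uller and Regensburger \cite{MR} gave further proofs for maps without linear constraints. Networks with conservation laws were studied in \cite{CF2} and settled in \cite{FW}, and generalizations are due to Gnacadja \cite{G} and Wiuf and Feliu \cite{WF}.

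The simplest proofs of the full criterion that we know are those of M\"uller, Feliu, Regensburger, Conradi, Shiu and Dickenstein \cite{MFR}, Banaji and Pantea \cite{BP}, and Feliu, M\"uller and Regensburger \cite{FMR}. They restrict to the stoichiometric subspace a family of matrices with two diagonal scalings, one for the reactions and one for the species. In \cite{MFR,FMR}, as in \cite{FW}, the restriction calls for an additional argument, going back to Feinberg \cite{F}, which constructs two positive vectors with prescribed difference and prescribed logarithmic ratio. Our contribution is to show that this second layer is unnecessary: by the observation above, the general case takes no more work than the fully open one. We are not aware of an earlier proof along these lines.

The paper is organized as follows. Definitions are collected in \S\ref{sec:networks}. In \S\ref{sec:extended} the extended rate function is written as a sum of monomials. The Jacobian criterion is proved in \S\ref{sec:injectivity}, and the coefficients and their signs are treated in \S\ref{sec:coefficients}. In \S\ref{sec:open} we deduce the results of \cite{FW} on degenerate steady states and fully open networks. We close with a comparison with the earlier proofs (Table~\ref{summary}).

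\section{Reaction networks and mass-action kinetics}\label{sec:networks}

\subsection{Notation}
We write $\R_+$ for the set of strictly positive reals, $v\cdot w$ for the scalar product and $M^t$ for the transpose. For $c,u,y\in\R^n$ we put $c^y=\prod_i c_i^{y_i}$ and $ce^u=(c_1e^{u_1},\dots,c_ne^{u_n})$. The diagonal matrix with diagonal $c$ is $\diag(c)$.

The submatrix of $M$ formed by the columns with indices in $K$ is $M[K]$. The submatrix obtained by \emph{deleting} the rows with indices in $I$ is $M_I$. The only result we quote is the Cauchy--Binet formula: for $n\times N$ matrices $P,Q$ and $z\in\R^N$,
\begin{equation}\label{CB}
\det\big(P\diag(z)Q^t\big)=\sum_{\substack{K\subseteq\{1,\dots,N\}\\ |K|=n}}\det(P[K])\det(Q[K])\prod_{l\in K}z_l .
\end{equation}

\subsection{Networks}
A \emph{network} $\mmN$ has species $S_1,\dots,S_n$, identified with the unit vectors of $\R^n$, and reactions $y^j\rightarrow y'^j$, $j=1,\dots,m$. Here $y^j$ and $y'^j$ are different vectors in $\R^n$ with non-negative integer entries. The \emph{stoichiometric subspace} $\Gamma$ is the span of the vectors $y'^j-y^j$. We set $s=\dim\Gamma$ and $d=n-s$.

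\subsection{Mass-action kinetics}
A rate vector $\kappa=(k_1,\dots,k_m)\in\R^m_+$ determines the \emph{species formation rate function}
$$f_\kappa(c)=\sum_{j=1}^m k_jc^{y^j}(y'^j-y^j).$$
Its zeros are the \emph{steady states}, and its Jacobian at $c$ is written $J_c(f_\kappa)$.

\begin{definition}
The network $\mmN$ is \emph{injective} if $f_\kappa(a)\neq f_\kappa(b)$ whenever $\kappa\in\R^m_+$, $a,b\in\R^n_+$ and $0\neq a-b\in\Gamma$. A steady state $c$ is \emph{degenerate} if $\Gamma$ contains a non-zero vector of $\ker(J_c(f_\kappa))$.
\end{definition}

\section{The extended rate function}\label{sec:extended}

Let $W$ be a $d\times n$ matrix whose rows are a \emph{reduced basis} of $\Gamma^\perp$. This means that $\ker W=\Gamma$ and that the first $d$ columns of $W$ form the identity matrix. Row reduction gives such a matrix once the species are suitably numbered. Let $\pi$ be the $s\times n$ matrix of the projection onto the last $s$ coordinates.

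\begin{definition}[\cite{FW}]
The \emph{extended rate function} $\tf\colon\R^n\rightarrow\R^n$ is
$$\tf(c)=\big(Wc,\ \pi f_\kappa(c)\big).$$
\end{definition}

When $d=0$, the matrix $W$ is empty and $\tf=f_\kappa$. In all cases the square matrix
$$T=\begin{pmatrix}W\\ \pi\end{pmatrix}$$
is upper triangular with ones on the diagonal, so $\det T=1$.

\begin{lemma}\label{translate}
We have $\tf(a)=\tf(b)$ if and only if $a-b\in\Gamma$ and $f_\kappa(a)=f_\kappa(b)$. Moreover, $\ker(J_c(\tf))=\ker(J_c(f_\kappa))\cap\Gamma$ for every $c\in\R^n$.
\end{lemma}
\begin{proof}
We have $\ker W=\Gamma$, and $\pi$ is injective on $\Gamma$ because $T$ is invertible. Both claims follow, since $f_\kappa$, and hence $J_c(f_\kappa)$, takes values in $\Gamma$.
\end{proof}

We now put the concentrations and the reaction rates in one vector,
$$z=z(c,\kappa)=\big(c_1,\dots,c_n,\ k_1c^{y^1},\dots,k_mc^{y^m}\big).$$
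To each entry $z_l$ we attach its coefficient $p_l\in\R^d\times\R^s$ in $\tf$ and its exponent $q_l\in\R^n$:
\begin{align*}
p_i&=(WS_i,\ 0), & q_i&=S_i, & i&=1,\dots,n,\\
p_{n+j}&=\big(0,\ \pi(y'^j-y^j)\big), & q_{n+j}&=y^j, & j&=1,\dots,m.
\end{align*}

\begin{lemma}\label{free}
The map $(c,\kappa)\mapsto z(c,\kappa)$ sends $\R^n_+\times\R^m_+$ onto $\R^{n+m}_+$. For $z=z(c,\kappa)$ and every $u\in\R^n$,
\begin{align}
\tf(ce^u)-\tf(c)&=\sum_{l=1}^{n+m}z_l\,(e^{q_l\cdot u}-1)\,p_l,\label{secant}\\
J_c(\tf)\diag(c)\,u&=\sum_{l=1}^{n+m}z_l\,(q_l\cdot u)\,p_l.\label{tangent}
\end{align}
\end{lemma}
\begin{proof}
To obtain a given $z$, take $c_i=z_i$ and $k_j=z_{n+j}/c^{y^j}$. By definition $\tf(c)=\sum_l z_lp_l$, and replacing $c$ by $ce^u$ multiplies $z_l$ by $e^{q_l\cdot u}$. This gives \eqref{secant}, whose differential at $u=0$ is \eqref{tangent}.
\end{proof}

\begin{example}\label{binding}
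For the reactions $S_1+S_2\rightarrow S_3$ and $S_3\rightarrow S_1+S_2$ we have $s=1$, $d=2$ and
$$\tf(c)=(c_1+c_3,\ c_2+c_3,\ k_1c_1c_2-k_2c_3)=(z_1+z_3,\ z_2+z_3,\ z_4-z_5).$$
There are only two rate constants, but all five weights $z_l$ are free.
\end{example}

\section{Injectivity and the Jacobian}\label{sec:injectivity}

The Jacobian criterion \cite[Th.~5.6, Cor.~5.9]{FW} follows by comparing the two sums in Lemma~\ref{free}.

\begin{theorem}\label{main}
For any network $\mmN$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\mmN$ is injective.
\item $\ker(J_c(f_\kappa))\cap\Gamma=\{0\}$ for all $c\in\R^n_+$ and $\kappa\in\R^m_+$.
\item $\det(J_c(\tf))\neq0$ for all $c\in\R^n_+$ and $\kappa\in\R^m_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{translate} shows that (ii) is equivalent to (iii), and that (i) holds exactly when every $\tf$ is injective on $\R^n_+$. The positive vectors other than $c\in\R^n_+$ are the vectors $ce^u$ with $u\neq0$. By Lemma~\ref{free}, therefore,
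\begin{align*}
\text{(i) fails}&\iff \sum_l z_l\,(e^{q_l\cdot u}-1)\,p_l=0 &&\text{for some $u\neq0$, $z\in\R^{n+m}_+$},\\
\text{(iii) fails}&\iff \sum_l z_l\,(q_l\cdot u)\,p_l=0 &&\text{for some $u\neq0$, $z\in\R^{n+m}_+$}.
\end{align*}
For fixed $u$, each of the numbers $e^{q_l\cdot u}-1$ and $q_l\cdot u$ is a positive multiple of the other. The factor can be absorbed into $z_l$, so the two conditions on the right are equivalent.
\end{proof}

In particular, an injective network has at most one positive steady state in each coset of $\Gamma$, and by (ii) this steady state is non-degenerate.

\begin{remark}
Write $a=ce^u$. If $u_i\neq0$, the proof replaces the weight $z_i=c_i$ by $c_i(e^{u_i}-1)/u_i=(a_i-c_i)/\log(a_i/c_i)$. This is the substitution made by hand in \cite{FW}. Here it is a special case of the rescaling applied to all terms, so it does not have to be constructed, inverted or checked.
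\end{remark}

\section{The coefficients of the determinant}\label{sec:coefficients}

Throughout this section, $I$ denotes a set of $d$ species indices and $R$ a set of $s$ reaction indices. As in \cite{FW}, let $\mmY(R)$ and $\Gamma(R)$ be the $n\times s$ matrices with columns $y^j$ and $y^j-y'^j$, respectively, for $j\in R$. Put
$$\delta(I,R)=\det(\mmY(R)_I)\det(\Gamma(R)_I).$$
This number does not depend on the order chosen for $R$. Let $E(I)$ be the $n\times d$ matrix with columns $S_i$, $i\in I$. For any $n\times s$ matrix $M$, expansion along the unit columns gives $\det(E(I)\,|\,M)=\pm\det(M_I)$, with a sign that depends only on $I$. Hence
\begin{equation}\label{delta}
\delta(I,R)=\det\big(E(I)\,|\,\mmY(R)\big)\det\big(E(I)\,|\,\Gamma(R)\big).
\end{equation}
The next proposition is the coefficient formula of \cite[Cor.~7.3]{FW}.

\begin{proposition}\label{expansion}
For any network, and all $c\in\R^n_+$ and $\kappa\in\R^m_+$,
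$$\det(J_c(\tf))=\frac{(-1)^s}{c_1\cdots c_n}\sum_{I,R}\delta(I,R)\prod_{i\in I}c_i\prod_{j\in R}k_jc^{y^j}.$$
\end{proposition}
\begin{proof}
Let $P$ and $Q$ have columns $p_l$ and $q_l$. Identity \eqref{tangent} says that
$$J_c(\tf)\diag(c)=P\diag(z)Q^t,$$
and we apply \eqref{CB}. The matrix $P$ is block diagonal, with blocks of heights $d$ and $s$. So $\det(P[K])=0$ unless $K=I\cup(n+R)$ with $|I|=d$ and $|R|=s$. For such $K$ we have $Q[K]=(E(I)\,|\,\mmY(R))$ and, since $W\Gamma(R)=0$,
$$P[K]=\begin{pmatrix}WE(I)&0\\0&-\pi\Gamma(R)\end{pmatrix},\qquad
T\,\big(E(I)\,|\,\Gamma(R)\big)=\begin{pmatrix}WE(I)&0\\ \pi E(I)&\pi\Gamma(R)\end{pmatrix}.$$
As $\det T=1$, it follows that $\det(P[K])=(-1)^s\det(E(I)\,|\,\Gamma(R))$. By \eqref{delta}, $\det(P[K])\det(Q[K])=(-1)^s\delta(I,R)$.
\end{proof}

Different pairs $(I,R)$ give different monomials: the rate constants determine $R$, and the exponent of $c$ then determines $I$. The numbers $(-1)^s\delta(I,R)$ are thus the coefficients of $\det(J_c(\tf))$ as a polynomial in $c$ and $\kappa$. Their signs decide injectivity \cite[Cor.~7.6]{FW}. To isolate one coefficient we set the other variables to zero, as Banaji and Pantea do in \cite[\S2.4]{BP}.

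\begin{theorem}\label{signs}
A network is injective if and only if the numbers $\delta(I,R)$ are not all zero and no two of them have opposite signs.
\end{theorem}
\begin{proof}
By Theorem~\ref{main}, Proposition~\ref{expansion} and Lemma~\ref{free}, the network is injective exactly when
$$D(z)=\sum_{I,R}\delta(I,R)\prod_{i\in I}z_i\prod_{j\in R}z_{n+j}$$
has no zero in $\R^{n+m}_+$. The sign condition clearly ensures this. Conversely, suppose that $D$ has no zero in $\R^{n+m}_+$. Then some $\delta(I,R)$ is non-zero, and $D$ has constant sign on this connected set. Hence $D\geq0$ on its closure, or $D\leq0$ on its closure. But $\delta(I,R)$ is the value of $D$ at the indicator vector of $I\cup(n+R)$.
\end{proof}

\begin{remark}\label{outflow}
In \cite{FW} the set $I$ is required to avoid those $i$ for which $S_i\rightarrow0$ is a reaction of $\mmN$. This only discards terms that are zero. Indeed, if $I$ contains such an $i$, then $s+1$ columns of $(E(I)\,|\,\Gamma(R))$ lie in $\Gamma$, and $\delta(I,R)=0$ by \eqref{delta}.
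\end{remark}

\begin{example}
In Example~\ref{binding} the non-zero values of $\delta$ are
$$\delta(\{2,3\},\{1\})=\delta(\{1,3\},\{1\})=\delta(\{1,2\},\{2\})=1.$$
Hence $\det(J_c(\tf))=-(k_1c_2+k_1c_1+k_2)$ and the network is injective. Adding $S_1+S_2+S_3\rightarrow2S_3$ as a third reaction leaves $\Gamma$ unchanged and gives $\delta(\{1,2\},\{3\})=-1$. The enlarged network is not injective.
\end{example}

\section{Degenerate steady states and fully open networks}\label{sec:open}

The proof of the criterion is now complete. We record how the two companion results \cite[Cor.~8.1, Th.~9.1]{FW} follow from it.

\begin{corollary}\label{degenerate}
All $\delta(I,R)$ vanish if and only if $\ker(J_c(f_\kappa))\cap\Gamma\neq\{0\}$ for all $c\in\R^n_+$ and $\kappa\in\R^m_+$. In that case every steady state is degenerate.
\end{corollary}
\begin{proof}
By Proposition~\ref{expansion} and Lemma~\ref{translate}, both conditions say that $\det(J_c(\tf))$ is the zero polynomial. The last claim follows from Lemma~\ref{translate}.
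\end{proof}

Let $\mmN^o$ be the \emph{fully open} network obtained by adding to $\mmN$ all missing reactions $S_i\rightarrow0$. Its stoichiometric subspace is $\R^n$. Let $g_\kappa$ be its species formation rate function when the added reactions have rate constant $1$.

\begin{corollary}
If $\mmN^o$ is injective, then the following are equivalent:
\begin{enumerate}[(i)]
\item $\mmN$ is injective.
\item $\delta(I,R)\neq0$ for some $I$ and $R$.
\item $\ker(J_c(f_\kappa))\cap\Gamma=\{0\}$ for some $c\in\R^n_+$ and $\kappa\in\R^m_+$.
\item The polynomial $\det(J_c(g_\kappa))$ has a term of degree $s$ in $\kappa$.
\end{enumerate}
If they fail, then every steady state of $\mmN$ is degenerate.
\end{corollary}
\begin{proof}
By Remark~\ref{outflow}, we need only consider sets $I$ for which all the reactions $S_i\rightarrow0$, $i\in I$, are added ones. Together with $R$ they form a set $R'$ of $n$ reactions of $\mmN^o$, and \eqref{delta} reads $\delta(I,R)=\det(\mmY(R'))\det(\Gamma(R'))$. By Theorem~\ref{signs} for $\mmN^o$, no two of these numbers have opposite signs. Theorem~\ref{signs} for $\mmN$ then shows that (i) is equivalent to (ii).

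In Proposition~\ref{expansion} for $\mmN^o$, the terms of degree $s$ in $\kappa$ are those indexed by such sets $R'$. Their sum is $(-1)^d\det(J_c(\tf))$, so (ii) is equivalent to (iv). The remaining claims are Corollary~\ref{degenerate}.
\end{proof}

\section{Concluding remarks}

Table~\ref{summary} compares the proof with its predecessors. The main saving is in the first two rows. Stoichiometric compatibility is part of the equation $\tf(ce^u)=\tf(c)$, so $u$ ranges over all non-zero vectors, and there is no need to describe the logarithmic ratios of compatible points. The factorization that proves the criterion also gives the coefficients.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{>{\raggedright\arraybackslash}p{2.3cm}>{\raggedright\arraybackslash}p{5.7cm}>{\raggedright\arraybackslash}p{3.2cm}}
\hline
Step & Earlier proofs & This proof\\
\hline
The constraint $a-b\in\Gamma$ & Construction of $a,b$ with given difference and logarithmic ratio \cite[Th.~5.6]{FW}, \cite[Lemma~2.3]{MFR} & No construction\\
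Differences and derivatives & Two nested rescalings, of species and of reactions \cite{FW,MFR,FMR} & One rescaling, of $z$\\
Coefficients & Expansion by way of the fully open network \cite{FW}, duality of maximal minors \cite{MFR}, or sums of principal minors \cite{BP} & Cauchy--Binet and one block triangular product\\
Signs & Leading terms at infinity \cite{FW,MFR}, or passage to the closure \cite{BP} & As in \cite{BP}\\
\hline
\end{tabular}
\medskip
\caption{The steps in the proof of the criterion.}\label{summary}
\end{table}

The papers \cite{MFR,BP,FMR} also contain results beyond the criterion, on other kinetics and on sign vectors, which we have not revisited. On the other hand, the proofs in \S\S\ref{sec:extended}--\ref{sec:coefficients} do not use that the exponents $q_{n+j}$ are the reactant vectors. On the positive orthant they apply equally to power-law kinetics, with the real kinetic orders as the columns of $\mmY(R)$, and so recover the corresponding criterion of \cite{WF}.

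\begin{thebibliography}{99}

\bibitem{BP} M.~Banaji and C.~Pantea, \emph{Some results on injectivity and multistationarity in chemical reaction networks}, SIAM J. Appl. Dyn. Syst. \textbf{15} (2016), 807--869. arXiv:1309.6771.

\bibitem{CF1} G.~Craciun and M.~Feinberg, \emph{Multiple equilibria in complex chemical reaction networks: I. The injectivity property}, SIAM J. Appl. Math. \textbf{65} (2005), 1526--1546.

\bibitem{CF2} G.~Craciun and M.~Feinberg, \emph{Multiple equilibria in complex chemical reaction networks: semiopen mass action systems}, SIAM J. Appl. Math. \textbf{70} (2010), 1859--1877.

\bibitem{CGS} G.~Craciun, L.~D.~Garc\'ia-Puente and F.~Sottile, \emph{Some geometrical aspects of control points for toric patches}, in: Mathematical Methods for Curves and Surfaces, Lecture Notes in Comput. Sci. 5862, Springer, 2010, 111--135. arXiv:0812.1275.

\bibitem{F} M.~Feinberg, \emph{Chemical reaction network structure and the stability of complex isothermal reactors II. Multiple steady states for networks of deficiency one}, Chem. Eng. Sci. \textbf{43} (1988), 1--25.

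\bibitem{FMR} E.~Feliu, S.~M\"uller and G.~Regensburger, \emph{Characterizing injectivity of classes of maps via classes of matrices}, Linear Algebra Appl. \textbf{580} (2019), 236--261. arXiv:1901.11272.

\bibitem{FW} E.~Feliu and C.~Wiuf, \emph{Preclusion of switch behavior in networks with mass-action kinetics}, Appl. Math. Comput. \textbf{219} (2012), 1449--1467. Statement numbers refer to arXiv:1109.5149.

\bibitem{G} G.~Gnacadja, \emph{A Jacobian criterion for the simultaneous injectivity on positive variables of linearly parameterized polynomial maps}, Linear Algebra Appl. \textbf{437} (2012), 612--622.

\bibitem{MFR} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu and A.~Dickenstein, \emph{Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry}, Found. Comput. Math. \textbf{16} (2016), 69--97. arXiv:1311.5493.

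\bibitem{MR} S.~M\"uller and G.~Regensburger, \emph{Generalized mass action systems: complex balancing equilibria and sign vectors of the stoichiometric and kinetic-order subspaces}, SIAM J. Appl. Math. \textbf{72} (2012), 1926--1947.

\bibitem{WF} C.~Wiuf and E.~Feliu, \emph{Power-law kinetics and determinant criteria for the preclusion of multistationarity in networks of interacting species}, SIAM J. Appl. Dyn. Syst. \textbf{12} (2013), 1685--1721. arXiv:1202.3621.

\end{thebibliography}

\end{document}
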